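\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dv}{\operatorname{div}}
\begin{document}

\title{Renormalized diffusions as limits of Dean--Kawasaki equations at critical scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a quantitative hydrodynamic limit for the Dean--Kawasaki equation with correlated Stratonovich noise, in the critical regime where a correlation cell contains a number of particles of order one. The limit is a nonlinear diffusion equation, different both from the heat equation and from the one predicted by the It\^o--Stratonovich corrector.
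\end{abstract}

\textbf{Keywords:} Dean--Kawasaki equation, conservative noise, hydrodynamic limit, stochastic homogenization, scaling limit

\textbf{MSC (2020):} 60H15, 35B27, 35K55, 82C31

\section{Introduction}

In recent years, conservative stochastic PDEs have been developed into rigorous models for the fluctuations of diffusive particle systems. The basic example is the Dean--Kawasaki equation \cite{Dean,Kaw}. With space-time white noise its only solutions are the empirical measures of the particles themselves \cite{KLR}. One therefore studies, on the torus $\T^d$,
\begin{equation}\label{DK}
d\rho=\Delta\rho\,dt-\sqrt{\varepsilon}\,\dv\big(\sqrt{\rho}\circ d\xi^N\big),
\end{equation}
where $1/\varepsilon$ is proportional to the number of particles and $\xi^N$ is white noise mollified at scale $1/N$. Well-posedness is due to Fehrman and Gess \cite{FG24}; see also \cite{Pop,Feh}. For equations of this type, large deviations and central limit theorems are proved in \cite{FG23,DFG,ClF}. Related It\^o models are compared with the particle system in \cite{CoF,DKP}.

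All these asymptotic results need $\varepsilon N^d\to0$, and often more: the condition in \cite{FG23} is $\varepsilon N^{d+2}\to0$. They leave out the critical regime in which $\varepsilon N^d$ is constant. Yet this is the regime where the cutoff sits at the distance between particles, and it is the one obtained by rescaling a single stochastic PDE diffusively. To our knowledge it was not known whether the solutions of \eqref{DK} converge in this regime, nor what the limit could be. We answer both questions, in every dimension.

Let $\lambda$ be the pointwise variance of $\sqrt\varepsilon\,\xi^N$ per unit time, which is a constant multiple of $\varepsilon N^d$. For fixed $\lambda>0$ we show that the solutions converge, at an algebraic rate in $N$, to the solution of
\begin{equation}\label{limitDK}
\partial_t\bar\rho=\Delta\bar\Psi_\lambda(\bar\rho),\qquad
\bar\Psi_\lambda(c)=c+\frac\lambda8\log c-\lambda\,\cR\Big(\frac c\lambda\Big).
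\end{equation}
The logarithm is the It\^o--Stratonovich corrector. The function $\cR$ is positive, bounded and not constant, and it records the small-scale oscillations of the density. In particular, \eqref{DK} at critical scaling does not have the hydrodynamic limit of the independent particles that it is meant to describe. We also prove a hydrodynamic limit for generalized Dean--Kawasaki equations with a uniformly elliptic Lipschitz diffusion and a bounded Lipschitz noise coefficient.

The starting point is an idea of Flandoli, Luo and Luongo \cite{FLL}, who extended the scaling limit of Galeati \cite{Gal} to transport noise modulated by a function $f$ of the solution. When the correlation length tends to zero at fixed pointwise variance, the martingale part disappears, while the corrector survives as a nonlinear diffusion $\Delta g(\rho)$ with $g'$ proportional to $(f')^2$. This is exactly the critical scaling of \eqref{DK}. The noise in \cite{FLL} is divergence free, however, and this gives strong compactness, which is not available here. We use instead the $H^{-1}$ monotonicity of $\Delta g$. In \cite{FLL} it yields uniqueness for the limit equation; here it is applied to the stochastic equation itself.

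For linear equations, compressible noise at this scaling is treated in \cite{DG,KLM}, and there is no nonlinearity to renormalize. Coupling by a common noise goes back, in hydrodynamic limits, at least to Funaki and Spohn \cite{FS}. The homogenization viewpoint is developed in \cite{CDS,AD}. These three works concern additive noise. The passage from contraction to concentration is in the spirit of \cite{DGW}.

Section \ref{sec:heur} explains the mechanism informally. Section \ref{sec:main} contains the setting, the statements and the results that we quote. Solutions are constructed in Section \ref{sec:exist}. The scaling limits, Theorems \ref{thm:reg} and \ref{thm:DK}, are proved in Section \ref{sec:limit}.

\section{The heuristic idea}\label{sec:heur}

Let $W^N$ be a noise with correlation length $1/N$ and unit pointwise variance, and consider
\begin{equation}\label{strat}
d\rho=\Delta\Phi(\rho)\,dt-\dv\big(f(\rho)\circ dW^N\big).
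\end{equation}
In It\^o form the drift is $\Delta\Psi(\rho)$, where $\Psi=\Phi+g$ and $g'=\frac12(f')^2$. Tested against a smooth function, the martingale part has size $N^{-d/2}$. Any limit $\bar\rho$ should therefore satisfy $\partial_t\bar\rho=\Delta p$, where $p$ is the weak limit of $\Psi(\rho)$.

For divergence free noise, the $L^2$ balance bounds $\nabla\rho$ uniformly in $N$, and $p=\Psi(\bar\rho)$. The Dean--Kawasaki noise, on the contrary, compresses and dilates. Constants are not solutions, and $\rho$ oscillates at scale $1/N$ with amplitude of order one. One expects $p$ to be the average of $\Psi$ in a local equilibrium with mean $\bar\rho$. No formula is available for these equilibria, so the entropy method of \cite{GPV} has no reference measure to start from.

The substitute is the Cauchy--Schwarz inequality
\begin{equation}\label{CS}
(f(r)-f(s))^2\le(r-s)\int_s^r(f')^2=2(g(r)-g(s))(r-s).
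\end{equation}
For the difference of two solutions driven by the same noise, the left side is what the noise adds to the squared $H^{-1}$ norm, and the right side is what the corrector removes. Thus the dynamics is a contraction in $H^{-1}$, for every $N$.

We use the contraction three times. It shows that $\rho$ is concentrated around its expectation. Applied to translates of the initial datum, it shows that the expectation varies slowly in space. Once localized, it shows that on a small space-time box $\rho$ is close in $L^2$ to a solution started from a constant. These solutions play the role of the local equilibria.

\section{Functional Setting and Main Results}\label{sec:main}

Let $\T^d=\R^d/\mathbb Z^d$ with $d\ge1$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2$. For $v$ of zero mean we set $\|v\|_{-1}^2=\langle v,(-\Delta)^{-1}v\rangle$.

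Fix an even function $\kappa\in C_c^\infty(\R^d)$ with $\kappa\ge0$ and $\|\kappa\|=1$, supported in the ball of radius $1/4$. For real $N\ge1$ put $\kappa_N(x)=N^{d/2}\kappa(Nx)$. Let $W^N=\kappa_N*\xi$, where $\xi$ is a cylindrical Wiener process on $L^2(\T^d;\R^d)$. If $\{b_j\}$ is an orthonormal basis of $L^2(\T^d)$ and $\sigma_j=\kappa_N*b_j$, then $W^N=\sum_j\sigma_j\beta^j$ with independent $d$-dimensional Brownian motions $\beta^j$, and
\begin{equation}\label{cov}
\sum_j\sigma_j^2=1,\qquad\sum_j\sigma_j\nabla\sigma_j=0,\qquad\sum_j|\nabla\sigma_j|^2=\|\nabla\kappa_N\|^2 .
\end{equation}
With $\xi^N=W^N/\int\kappa_N$, equation \eqref{DK} is \eqref{strat} for $\Phi(r)=r$, $f(r)=\sqrt{\lambda r}$ and $\lambda=\varepsilon N^d/(\int\kappa)^2$.

By \eqref{cov}, the corrector in \eqref{strat} is
\[
\frac12\sum_j\dv\big(\sigma_jf'(\rho)\nabla(\sigma_jf(\rho))\big)=\Delta g(\rho).
\]
We therefore study the It\^o equation
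\begin{equation}\label{ito}
d\rho=\Delta\Psi(\rho)\,dt-\dv\big(f(\rho)\,dW^N\big),\qquad\rho|_{t=0}=\rho_0,
\end{equation}
with deterministic $\rho_0\in L^2(\T^d)$. We first assume that, for some $\Lambda\ge1$ and all $r,s\in\R$,
\begin{equation}\label{H}
\begin{gathered}
|\Psi(r)-\Psi(s)|\le\Lambda|r-s|,\qquad|f(r)|\le\Lambda,\\
2(\Psi(r)-\Psi(s))(r-s)-(f(r)-f(s))^2\ge2(r-s)^2 .
\end{gathered}
\end{equation}
Then $\Psi'\ge1$ and $(f(r)-f(s))^2\le2\Lambda(r-s)^2$. By \eqref{CS}, condition \eqref{H} holds for \eqref{strat} whenever $\Phi$ is Lipschitz with $\Phi'\ge1$ and $f$ is bounded and Lipschitz. No smallness of $f$ is needed. Any other positive lower bound on $\Phi'$ reduces to this one by a change of time.

\begin{definition}
A solution of \eqref{ito} is an adapted process $\rho$ with continuous paths in $H^{-1}$ such that $\E\int_0^T\|\rho_t\|^2dt<\infty$ for all $T$ and, for all $\varphi\in C^\infty(\T^d)$, almost surely for all $t$,
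\[
\langle\rho_t,\varphi\rangle=\langle\rho_0,\varphi\rangle+\int_0^t\langle\Psi(\rho_s),\Delta\varphi\rangle\,ds+\int_0^t\langle f(\rho_s)\nabla\varphi,dW^N_s\rangle .
\]
\end{definition}

The square root is reached by approximation. A sequence $(\Psi_n,f_n)$ is an \emph{admissible regularization} of \eqref{DK} if:
\begin{itemize}
\item $f_n$ is bounded and Lipschitz, vanishes on $(-\infty,0]$, and $f_n(r)^2\le C_0r$ for $r\geq0$, with $C_0$ independent of $n$;
\item $f_n(r)\to\sqrt{\lambda r}$ for all $r>0$, the derivatives converge almost everywhere to that of $\sqrt{\lambda r}$, and they are bounded uniformly in $n$ on each half-line $[\eta,\infty)$, $\eta>0$;
\item $\Psi_n(r)=(1+\alpha_n)r+\frac12\int_1^r(f_n')^2$, where $0\le\alpha_n\to0$.
\end{itemize}

\begin{theorem}\label{thm:exist}
(i) Under \eqref{H}, equation \eqref{ito} has a unique solution for each $\rho_0\in L^2(\T^d)$.

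(ii) Let $0<c_1\le\rho_0\le c_2<\infty$. For every $T$, the solutions given by an admissible regularization converge in $L^2(\Omega\times(0,T)\times\T^d)$ and in $C([0,T];L^2(\Omega;H^{-1}))$. The limit does not depend on the regularization.
\end{theorem}

We call this limit \emph{the solution of} \eqref{DK}. The stochastic kinetic solution of \cite{FG24} is constructed as a limit of regularizations of this kind, but the kinetic formulation is not used below.

We turn to the limit $N\to\infty$. For $c\in\R$, let $z_c^N$ be the solution of \eqref{ito} with $\rho_0\equiv c$, and set
\[
\Theta_N(\tau,c)=\frac1\tau\int_0^\tau\!\!\int_{\T^d}\E\,\Psi\big(z^N_c(t,x)\big)\,dx\,dt .
\]

\begin{definition}
Let $\bar\Psi$ be nondecreasing. A weak solution of
\begin{equation}\label{limit}
\partial_t\bar\rho=\Delta\bar\Psi(\bar\rho),\qquad\bar\rho|_{t=0}=\rho_0,
\end{equation}
is a function $\bar\rho\in C([0,T];H^{-1})$ with $\bar\rho,\bar\Psi(\bar\rho)\in L^2((0,T)\times\T^d)$ that satisfies \eqref{limit} in the sense of distributions.
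\end{definition}

\begin{theorem}\label{thm:reg}
Assume \eqref{H}. The limit $\bar\Psi(c)=\lim_{N\to\infty}\Theta_N(1,c)$ exists for every $c$, and $\bar\Psi$ is Lipschitz with $1\le\bar\Psi'\le\Lambda^2$. Let $\rho^N$ solve \eqref{ito}, and let $\bar\rho$ be the unique weak solution of \eqref{limit}. Then
\[
\sup_{t\le T}\E\|\rho^N_t-\bar\rho_t\|_{-1}^2\le C\Lambda^qN^{-1/12},
\]
where $q\geq1$ is an absolute constant and $C$ depends only on $d,\kappa,T$ and an upper bound for $\|\rho_0\|$.
\end{theorem}

\begin{theorem}\label{thm:DK}
There are an absolute constant $\alpha>0$ and a continuous function $\cR$ on $(0,\infty)$, depending only on $d$ and $\kappa$, with
\[
0<\cR(c)\le\min\{1/2,\,C/c\},
\]
for which the following holds. Let $\lambda>0$ and $0<c_1\le\rho_0\le c_2<\infty$. The function $\bar\Psi_\lambda$ in \eqref{limitDK} is increasing, and \eqref{limitDK} has a unique weak solution $\bar\rho$ with datum $\rho_0$. It takes values in $[c_1,c_2]$, and the solution $\rho^N$ of \eqref{DK} satisfies
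\[
\sup_{t\le T}\E\|\rho^N_t-\bar\rho_t\|_{-1}^2\le C(d,\kappa,\lambda,T,c_1,c_2)\,N^{-\alpha}.
\]
\end{theorem}

\begin{remark}
For small $\lambda$ we have $\bar\Psi_\lambda(c)=c+\frac\lambda8\log c+O(\lambda^2/c)$, so the corrector gives the first order correction to the heat equation. We have not tried to optimize the exponents $1/12$ and $\alpha$. Degenerate $\Phi$, data with vacuum and the limit law of the fluctuations are not treated here.
\end{remark}

\subsection{Preparatory results}

We use three known results. The first is a special case of the Krylov--Rozovskii theory; see \cite[Theorems 4.2.4 and 4.2.5]{PR}.

\begin{theorem}\label{thm:KR}
Let $V\subset H\subset V^*$ be a Gelfand triple of separable Hilbert spaces, and let $\xi$ be a cylindrical Wiener process on $U$.

(i) Let $A:V\to V^*$ and $B:V\to L_2(U,H)$ be Lipschitz, with
\[
2\langle A(u)-A(v),u-v\rangle_{V^*,V}+\|B(u)-B(v)\|^2_{L_2}\le-2\|u-v\|_V^2 .
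\]
For each $u_0\in H$, the equation $du=A(u)\,dt+B(u)\,d\xi$ has a unique adapted solution in $L^2(\Omega;C([0,T];H))\cap L^2(\Omega\times(0,T);V)$.

(ii) Suppose that $du=a\,dt+b\,d\xi$ with $u_0\in L^2(\Omega;H)$, where $u,a,b$ are progressively measurable and square integrable in $V$, $V^*$ and $L_2(U,H)$ respectively. Then $u\in L^2(\Omega;C([0,T];H))$ and
\[
\frac d{dt}\E\|u\|_H^2=\E\big[2\langle a,u\rangle_{V^*,V}+\|b\|_{L_2}^2\big].
\]
\end{theorem}

The second concerns case (ii) with $V=H^1(\T^d)$ and $H=L^2(\T^d)$. There, It\^o's formula holds for $\int S(u)\,dx$ whenever $S\in C^2(\R)$ has bounded second derivative \cite[Proposition A.1]{DHV}.

The third is the Gaussian Poincar\'e inequality. If a Gaussian vector $\gamma$ in a Euclidean space has covariance at most $b^2I$, and $F$ is Lipschitz, then $\operatorname{Var}F(\gamma)\le b^2\operatorname{Lip}(F)^2$.

The noise enters through the following bounds on its Hilbert--Schmidt norm and its operator norm.

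\begin{lemma}\label{lem:noise}
For $h\in L^2(\T^d)$ and $v\in L^2(\T^d;\R^d)$,
\[
\sum_j\|\nabla(\sigma_jh)\|_{-1}^2\le\|h\|^2,\qquad
\|\dv(h\,(\kappa_N*v))\|_{-1}\le N^{-d/2}\|h\|_{L^\infty}\|v\| .
\]
\end{lemma}

\begin{proof}
The first bound follows from $\|\nabla u\|_{-1}\le\|u\|$ and \eqref{cov}. The second follows from $\|\dv U\|_{-1}\le\|U\|$ and $\|\kappa_N\|_{L^1}\le N^{-d/2}$.
\end{proof}

\section{Existence of solutions}\label{sec:exist}

In this section $N$ is fixed. Under \eqref{H}, Lemma \ref{lem:noise} shows that Theorem \ref{thm:KR}(i) applies to $\rho-\int\rho_0$, with $V$ and $H$ the zero mean subspaces of $L^2$ and $H^{-1}$. This proves Theorem \ref{thm:exist}(i). The mass $\int\rho_t$ is constant.

Let $\rho,\tilde\rho$ be solutions with the same noise and with coefficients $(\Psi,f)$, $(\tilde\Psi,\tilde f)$, each satisfying \eqref{H} for some $\Lambda$. Put $w=\rho-\tilde\rho-\int(\rho_0-\tilde\rho_0)$. By Theorem \ref{thm:KR}(ii) and Lemma \ref{lem:noise},
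\begin{equation}\label{basic}
\frac d{dt}\E\|w\|_{-1}^2+\E\Big[2\langle\Psi(\rho)-\tilde\Psi(\tilde\rho),w\rangle-\|f(\rho)-\tilde f(\tilde\rho)\|^2\Big]\le0 .
\end{equation}
If the coefficients and the masses agree, we obtain the contraction
\begin{equation}\label{contr}
\E\|\rho_t-\tilde\rho_t\|_{-1}^2+2\int_0^t\E\|\rho-\tilde\rho\|^2ds\le\|\rho_0-\tilde\rho_0\|_{-1}^2 .
\end{equation}
Taking instead $\tilde\Psi=\Psi$, $\tilde f=0$ and $\tilde\rho\equiv c=\int\rho_0$, we obtain
\begin{equation}\label{energy}
\begin{aligned}
2\int_0^t\E\|\rho-c\|^2ds&\le2\int_0^t\E\langle\Psi(\rho)-\Psi(c),\rho-c\rangle\,ds\\
&\le\|\rho_0-c\|_{-1}^2+\int_0^t\E\|f(\rho)\|^2ds .
\end{aligned}
\end{equation}

\subsection{Galerkin Approximation}

Assume \eqref{H}. Let $\Pi_n$ be the projection onto the Fourier modes $|k|\le n$, and let $u^n$ solve
\[
du^n=\Pi_n\Delta\Psi(u^n)\,dt-\Pi_n\dv\big(f(u^n)\,dW^N\big),\qquad u^n_0=\Pi_n\rho_0 .
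\]
This is a finite dimensional equation with globally Lipschitz coefficients, and \eqref{contr} holds for it too. The computation leading to \eqref{basic} gives
\begin{align*}
\frac d{dt}\E\|u^n-\Pi_n\rho\|_{-1}^2
&\le\E\big[-2\|u^n-\rho\|^2+2\Lambda\|u^n-\rho\|\,\|\rho-\Pi_n\rho\|\big]\\
&\le-\E\|u^n-\rho\|^2+\Lambda^2\,\E\|\rho-\Pi_n\rho\|^2 .
\end{align*}
Hence $u^n\to\rho$ in $L^2(\Omega\times(0,T)\times\T^d)$, and in $L^2(\Omega;H^{-1})$ at each time. In particular the law of $\rho$ is determined by $\rho_0$. Translating $\rho_0$ translates this law, because the law of the noise is translation invariant.

\begin{lemma}\label{lem:barrier}
If $f=0$ on $(-\infty,a]$ and $\rho_0\ge a$, then $\rho\ge a$. The analogous upper bound also holds.
\end{lemma}

\begin{proof}
By \eqref{H} we have $2\Psi'-(f')^2\ge2$ almost everywhere. It\^o's formula and \eqref{cov} give
\[
\frac d{dt}\E\|u^n\|^2+2\,\E\|\nabla u^n\|^2\le\Lambda^2\|\nabla\kappa_N\|^2 .
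\]
Thus $\rho\in L^2(\Omega\times(0,T);H^1)$. Let $S\ge0$ be convex and $C^2$, with bounded $S''$, and vanishing exactly on $[a,\infty)$. On $\{\rho<a\}$ both $f(\rho)$ and $\nabla f(\rho)$ vanish almost everywhere. It\^o's formula therefore reduces to
\[
d\int S(\rho)=-\int S''(\rho)\Psi'(\rho)|\nabla\rho|^2\,dt\le0,
\]
and $S(\rho)=0$. The upper bound is symmetric.
\end{proof}

\begin{lemma}\label{lem:var}
For $\varphi\in C^\infty(\T^d)$ we have $\operatorname{Var}\langle\rho_t,\varphi\rangle\le t\Lambda^2N^{-d}\|\nabla\varphi\|^2$.
\end{lemma}

\begin{proof}
It suffices to consider $u=u^n$. Give the affine space of trigonometric polynomials of degree at most $n$ and mass $\int\rho_0$ the Euclidean distance $\|\cdot\|_{-1}$. Let $F_s(v)$ be the expectation of $\langle u_s,\varphi\rangle$ when $u_0=v$. By \eqref{contr}, $F_s$ is Lipschitz with constant $\|\nabla\varphi\|$.

Take a partition $t_i=i\theta$ of $[0,t]$. By the Markov property, $M_i=F_{t-t_i}(u_{t_i})$ is a martingale from $\E\langle u_t,\varphi\rangle$ to $\langle u_t,\varphi\rangle$. Write $u_{t_{i+1}}=u_{t_i}+\gamma_i+r_i$, where
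\[
\gamma_i=-\Pi_n\dv\big(f(u_{t_i})(W^N_{t_{i+1}}-W^N_{t_i})\big).
\]
The coefficients are Lipschitz, so $\E\|r_i\|_{-1}^2\le C_*^2\theta^2$ with $C_*$ independent of $\theta$ and $i$. Conditionally on the past, $\gamma_i$ is Gaussian, and Lemma \ref{lem:noise} bounds its covariance by $\theta\Lambda^2N^{-d}I$. The Gaussian Poincar\'e inequality gives
\[
\E(M_{i+1}-M_i)^2\le\|\nabla\varphi\|^2\big(\sqrt\theta\,\Lambda N^{-d/2}+C_*\theta\big)^2 .
\]
We sum over $i$ and let $\theta\to0$.
\end{proof}

\subsection{Passage to the limit}\label{sec:sqrt}

Replacing $\rho$ by $\rho/\lambda$ reduces \eqref{DK} to the case $\lambda=1$, which we assume here. For $0<\delta\le1/2$ put $\hat r=\min\{\max\{r,\delta\},1/\delta\}$ and
\[
f_\delta(r)=\sqrt{\hat r}-\sqrt\delta,\qquad g_\delta(r)=\tfrac18\log\hat r,\qquad\Psi_\delta(r)=r+g_\delta(r).
\]
Then $g_\delta'=\frac12(f_\delta')^2$, and \eqref{H} holds with $\Lambda=1/\delta$. Let $\rho^{N,\delta}$ be the corresponding solution. If $\delta\le c_1\le\rho_0\le c_2$, then $\rho^{N,\delta}\ge\delta$ by Lemma \ref{lem:barrier}. Since $f_\delta(r)^2\le r$ for $r\geq0$, estimate \eqref{energy} gives
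\begin{equation}\label{L2delta}
\int_0^T\E\|\rho^{N,\delta}\|^2dt\le C(T,c_2).
\end{equation}

\begin{lemma}\label{lem:stab}
For $\delta'\le\delta\le\min\{c_1,1/2\}$, and uniformly in $N$,
\[
\sup_{t\le T}\E\|\rho^{N,\delta}_t-\rho^{N,\delta'}_t\|_{-1}^2+\int_0^T\E\|\rho^{N,\delta}-\rho^{N,\delta'}\|^2dt\le C(T,c_2)\sqrt\delta .
\]
If $\rho^{N,\delta'}$ is replaced by the solutions of an admissible regularization, the same bound holds for the $\limsup$ as $n\to\infty$, with $C$ depending also on $C_0$.
\end{lemma}

\begin{proof}
Let $(\tilde\Psi,\tilde f)$ satisfy \eqref{H} and $\tilde f(r)^2\le C_0\max\{r,0\}$. The corresponding solution $\tilde\rho$ is nonnegative by Lemma \ref{lem:barrier}. Put $a=\Psi_\delta-\tilde\Psi$ and $b=f_\delta-\tilde f$. For $r,s\ge0$, condition \eqref{H} for $(\tilde\Psi,\tilde f)$ gives
\begin{multline*}
2(\Psi_\delta(r)-\tilde\Psi(s))(r-s)-(f_\delta(r)-\tilde f(s))^2\\
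\ge(r-s)^2-a(r)^2-b(r)^2-2\sqrt{C_0}\,|b(r)|(\sqrt r+\sqrt s).
\end{multline*}
By \eqref{basic} and conservation of mass, the quantity to be estimated, with $\tilde\rho$ in place of $\rho^{N,\delta'}$, is at most $C(D+D^2)$, where
\[
D^2=\int_0^T\E\big(\|a(\rho^{N,\delta})\|^2+\|b(\rho^{N,\delta})\|^2\big)\,dt .
\]
Only the values $r\ge\delta$ matter. For $(\tilde\Psi,\tilde f)=(\Psi_{\delta'},f_{\delta'})$ and such $r$,
\[
|a(r)|\le\tfrac18\log_+(\delta r)\le\delta r,\qquad
|b(r)|\le\sqrt\delta+\sqrt r\,1_{r>1/\delta}\le\sqrt\delta\,(1+r).
\]
So $D\le C\sqrt\delta$ by \eqref{L2delta}. For an admissible regularization, $a$ and $b$ converge pointwise on $[\delta,\infty)$ to functions obeying the same two bounds. They are dominated there by $C_\delta(1+r)$. Hence $\limsup_nD\le C\sqrt\delta$.
\end{proof}

The first assertion shows that $\rho^{N,\delta}$ converges as $\delta\to0$. The second shows that every admissible regularization has the same limit. This proves Theorem \ref{thm:exist}(ii).

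\section{Scaling limit}\label{sec:limit}

Until Section \ref{sec:DK} we assume \eqref{H} and write $\rho$ for $\rho^N$. The notation $a\lesssim b$ means $a\le C\Lambda^qb$, with $C$ and $q$ of the kind described in Theorem \ref{thm:reg}. We set
\[
m=\E\rho,\qquad p=\E\Psi(\rho),\qquad\text{so that}\qquad\partial_tm=\Delta p .
\]

\subsection{Regularity and concentration}

\begin{lemma}\label{lem:mean}
We have
\[
\int_0^T\big(\E\|\rho\|^2+\|\nabla m\|^2+\|\nabla p\|^2\big)\,dt\lesssim1,\qquad
\int_0^T\E\|\rho-m\|_{-1}^2\,dt\lesssim N^{-2/3}.
\]
\end{lemma}

\begin{proof}
The bound on $\E\|\rho\|^2$ comes from \eqref{energy}. Let $\rho^y$ be the solution with the same noise and with datum $\rho_0(\cdot+y)$. It has the law of $\rho(\cdot+y)$, so
\[
m(\cdot+y)-m=\E(\rho^y-\rho),\qquad p(\cdot+y)-p=\E\big(\Psi(\rho^y)-\Psi(\rho)\big).
\]
By \eqref{contr}, $2\int_0^T\E\|\rho^y-\rho\|^2dt\le|y|^2\|\rho_0\|^2$. This gives the bounds on $\nabla m$ and $\nabla p$.

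For the last estimate, apply Lemma \ref{lem:var} to the Fourier modes $0<|k|\le J$, and use the $L^2$ norm for the others:
\[
\E\|\rho_t-m_t\|_{-1}^2\le Ct\Lambda^2J^dN^{-d}+J^{-2}\,\E\|\rho_t\|^2 .
\]
We take $J=N^{1/3}$ and integrate in time.
\end{proof}

The law of $z_c^N$ is translation invariant. Hence \eqref{energy} gives, for all $\tau>0$ and almost every $x$,
\begin{equation}\label{cell}
\frac1\tau\int_0^\tau\E|z_c^N(t,x)-c|^2dt\le\frac{\Lambda^2}2 .
\end{equation}

\begin{lemma}\label{lem:theta}
The function $\Theta=\Theta_N(\tau,\cdot)$ is Lipschitz, with $1\le\Theta'\le\Lambda^2$ and $|\Theta-\Psi|\le\Lambda^2$.
\end{lemma}

\begin{proof}
The last bound follows from \eqref{cell}. Let $D^2=\tau^{-1}\int_0^\tau\E\|z^N_c-z^N_{c'}\|^2dt$. Conservation of mass gives $D\ge|c-c'|$. By \eqref{basic} and \eqref{H},
\[
D^2\le(c-c')(\Theta(c)-\Theta(c'))\le\Lambda|c-c'|\,D .
\]
Thus $D\le\Lambda|c-c'|$, and both bounds on $\Theta'$ follow.
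\end{proof}

\subsection{Local equilibrium}

Let $0<\ell\le L\le1/4$ and $\tau=\ell^2/\Lambda^2$. Fix a smooth function $\chi\not\equiv0$ with $0\le\chi\le1$, supported in the unit ball. Put $\phi_x=\chi((\cdot-x)/L)$ and define the space-time average
\[
\cA G(s,x)=\frac1{\tau\int\phi_x}\int_s^{s+\tau}\!\!\int_{\R^d}\phi_x(y)\,G(t,y)\,dy\,dt .
\]
Functions on a torus are regarded as periodic functions on $\R^d$. On $\R^d$ we use the operator $K=(\ell^{-2}-\Delta)^{-1}$ and the norm $|v|_\ell^2=\langle v,Kv\rangle$. By Plancherel's theorem,
\begin{equation}\label{K}
\|Kv\|\le\ell|v|_\ell,\quad\|\nabla Kv\|\le|v|_\ell,\quad|v|_\ell\le\ell\|v\|,\quad|\nabla v|_\ell\le\|v\|,\quad|\dv U|_\ell\le\|U\| .
\end{equation}

The next lemma is the local form of \eqref{contr}.

\begin{lemma}\label{lem:local}
Let $\rho$ and $z$ solve \eqref{ito} on the time interval $[s,s+\tau]$, with respect to the same filtration, on tori whose sizes may differ. Suppose that their noises coincide on the ball $B=B_L(x)$. Then $w=\rho-z$ satisfies
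\[
\big|\cA\,\E[\Psi(\rho)-\Psi(z)](s,x)\big|^2\lesssim\frac1{L^d}\bigg(\frac{\E|\phi_xw_s|_\ell^2}{\ell^2}+\frac\ell L\,\frac1\tau\int_s^{s+\tau}\E\|w_t\|^2_{L^2(B)}\,dt\bigg).
\]
\end{lemma}

\begin{proof}
Write $\phi=\phi_x$, $v=\phi w$, $P=\Psi(\rho)-\Psi(z)$, $F=f(\rho)-f(z)$ and $Y=\|w\|_{L^2(B)}$. If $W$ is the common noise on $B$, then
\[
dv=\big[\Delta(\phi P)-2\dv(P\nabla\phi)+P\Delta\phi\big]dt-\dv(\phi F\,dW)+F\nabla\phi\cdot dW .
\]
We apply Theorem \ref{thm:KR}(ii) in $H^{-1}(\R^d)$ with the norm $|\cdot|_\ell$. Since $\Delta K=\ell^{-2}K-1$,
\begin{align*}
\frac d{dt}\E|v|_\ell^2=\E\big[&-2\langle\phi P,v\rangle+2\ell^{-2}\langle\phi P,Kv\rangle\\
&+4\langle P\nabla\phi,\nabla Kv\rangle+2\langle P\Delta\phi,Kv\rangle+I\big],
\end{align*}
where $I$ is the It\^o term. Recall that $|P|\le\Lambda|w|$, $F^2\le2\Lambda w^2$ and $\ell\le L$. By \eqref{K} and $\sum_j\sigma_j^2=1$,
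\begin{align*}
I&\le\big(\|\phi F\|+\ell\|F\nabla\phi\|\big)^2\le\|\phi F\|^2+C\Lambda\frac\ell LY^2,\\
2\ell^{-2}\langle\phi P,Kv\rangle&\le\|v\|^2+\Lambda^2\ell^{-2}|v|_\ell^2,\\
4\langle P\nabla\phi,\nabla Kv\rangle+2\langle P\Delta\phi,Kv\rangle&\le\frac{C\Lambda}LY|v|_\ell\le\Lambda^2\ell^{-2}|v|_\ell^2+C\frac{\ell^2}{L^2}Y^2 .
\end{align*}
Moreover $-2\langle\phi P,v\rangle+\|\phi F\|^2\le-2\|v\|^2$ by \eqref{H}. Therefore
\[
\frac d{dt}\E|v|_\ell^2+\E\|v\|^2\le\frac2\tau\,\E|v|_\ell^2+C\Lambda\frac\ell L\,\E Y^2 ,
\]
and Gr\"onwall's inequality gives
\[
\int_s^{s+\tau}\E\|v\|^2dt\le e^2\Big(\E|v_s|_\ell^2+C\Lambda\frac\ell L\int_s^{s+\tau}\E Y^2dt\Big).
\]
Finally, $|\cA\,\E P(s,x)|^2\le C\Lambda^2L^{-d}\tau^{-1}\int_s^{s+\tau}\E\|v\|^2dt$ by the Cauchy--Schwarz inequality.
\end{proof}

We can now replace the average of $p$ by a function of $m$.

\begin{proposition}\label{prop:repl}
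We have
\[
\int_0^T\big\|\cA p(s,\cdot)-\Theta_N(\tau,m_s)\big\|^2ds\lesssim\mathcal E,\qquad
\mathcal E:=L^2+\frac\ell L+\frac{N^{-2/3}}{\ell^2}.
\]
\end{proposition}

\begin{proof}
Fix $(s,x)$ outside a null set. The number $c=m_s(x)$ is deterministic. Let $z$ be the solution started from the constant $c$ at time $s$, with the same noise as $\rho$. Then $\cA\,\E\Psi(z)(s,x)=\Theta_N(\tau,c)$. We apply Lemma \ref{lem:local} and integrate over $(s,x)\in(0,T)\times\T^d$.

Split $w_s=(m_s-m_s(x))+(\rho_s-m_s)$. For the first part, \eqref{K} gives
\begin{align*}
\int_{\T^d}\frac{|\phi_x(m_s-m_s(x))|_\ell^2}{L^d\ell^2}\,dx
&\le\frac1{L^d}\int_{|y|\le L}\|m_s(\cdot+y)-m_s\|^2dy\\
&\le CL^2\|\nabla m_s\|^2 .
\end{align*}
For the second part, write $\rho_s-m_s=\dv U$ with $U$ periodic and $\|U\|=\|\rho_s-m_s\|_{-1}$. Since $\phi_x\dv U=\dv(\phi_xU)-\nabla\phi_x\cdot U$, we have $|\phi_x\dv U|_\ell\le C\|U\|_{L^2(B_L(x))}$. Hence
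\[
\int_{\T^d}\frac{\E|\phi_x(\rho_s-m_s)|_\ell^2}{L^d\ell^2}\,dx\le\frac C{\ell^2}\,\E\|\rho_s-m_s\|_{-1}^2 .
\]
In the remaining term of Lemma \ref{lem:local} we use $w^2\le3\rho^2+3c^2+3(z-c)^2$ and \eqref{cell}. Its integral is at most
\[
C\,\frac\ell L\int_0^{T+1}\big(\E\|\rho_t\|^2+\Lambda^2\big)\,dt .
\]
Lemma \ref{lem:mean} completes the proof.
\end{proof}

From now on $N\ge4^{12}$, and we choose
\begin{equation}\label{scales}
L=N^{-1/12},\qquad\ell=N^{-1/4},\qquad\text{so that}\qquad\mathcal E=3N^{-1/6}.
\end{equation}

\begin{proposition}\label{prop:psi}
The limit $\bar\Psi(c)=\lim_N\Theta_N(1,c)$ exists, and
\[
\sup_c|\Theta_N(\tau,c)-\bar\Psi(c)|\lesssim N^{-1/12}.
\]
\end{proposition}

\begin{proof}
Condition \eqref{H} is unchanged when the argument of $\Psi$ and $f$ is shifted. We may thus take $c=0$, and the constants will be uniform in $c$.

We first change the time window. Apply Proposition \ref{prop:repl} to $\rho=z_0^N$, with $T=1$. Here $m=0$, and $p$ depends only on time. By \eqref{cell}, $\int_0^2|p-\Psi(0)|^2dt\le\Lambda^4$. Consequently $|\int_0^1\cA p\,ds-\int_0^1p\,ds|\lesssim\sqrt\tau\le L$, and
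\begin{equation}\label{window}
|\Theta_N(\tau,0)-\Theta_N(1,0)|\lesssim N^{-1/12}.
\end{equation}
Let $N'=\theta N$ with $1\le\theta\le2$. The same argument for $N'$, with the scales $\ell/\theta$ and $L/\theta$, gives
\begin{equation}\label{window2}
|\Theta_{N'}(\tau/\theta^2,0)-\Theta_{N'}(1,0)|\lesssim N^{-1/12}.
\end{equation}

Next we change the size of the torus. The process $z(t,x)=z_0^{N'}(t/\theta^2,x/\theta)$ solves \eqref{ito} on the torus of side $\theta$. Its noise is the convolution of $\kappa_N$ with a cylindrical Wiener process on that torus. Take a cylindrical Wiener process on $L^2(\R^d;\R^d)$ and periodize its restrictions to the centred cubes of sides $1$ and $\theta$. This couples $z_0^N$ and $z$ so that their noises coincide on $B_{1/4}(0)$. Both start from $0$, so Lemma \ref{lem:local} and \eqref{cell} give
\[
|\Theta_N(\tau,0)-\Theta_{N'}(\tau/\theta^2,0)|^2\lesssim\ell/L=N^{-1/6}.
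\]
With \eqref{window} and \eqref{window2}, this yields
\[
|\Theta_N(1,0)-\Theta_{N'}(1,0)|\lesssim N^{-1/12}\qquad\text{for }N\le N'\le2N .
\]
Summing along $N,2N,4N,\dots$ shows that the limit exists and is approached at this rate. We conclude by \eqref{window}.
\end{proof}

\subsection{Passage to the limit}

Suppose that $\bar\Psi(r)-r$ is nondecreasing and that $\bar\rho$ is a weak solution of \eqref{limit}. Let $u$ have the same regularity and the same mass, and solve $\partial_tu=\Delta(\bar\Psi(u)+e)$ with $e\in L^2((0,T)\times\T^d)$. Testing the difference with $(-\Delta)^{-1}(u-\bar\rho)$ gives
\begin{equation}\label{det}
\|u_t-\bar\rho_t\|_{-1}^2+\int_0^t\|u-\bar\rho\|^2ds\le\|u_0-\rho_0\|_{-1}^2+\int_0^t\|e\|^2ds .
\end{equation}
In particular, weak solutions are unique.

\medskip
\begin{proof}[Proof of Theorem \ref{thm:reg}]
By Lemma \ref{lem:theta} and Proposition \ref{prop:psi}, the limit $\bar\Psi$ exists, $1\le\bar\Psi'\le\Lambda^2$ and $|\bar\Psi-\Psi|\le\Lambda^2$. Theorem \ref{thm:exist}(i) with $f=0$ provides $\bar\rho$.

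Put $u=\cA m$, with the scales \eqref{scales}. Since $\|m_{t+h}-m_t\|_{-1}\le\int_t^{t+h}\|\nabla p\|\,ds$, Lemma \ref{lem:mean} and the inequality $\|v\|^2\le\|v\|_{-1}\|\nabla v\|$ give, for $h\le1$,
\[
\|m_h-\rho_0\|_{-1}^2+\int_0^T\|m_{t+h}-m_t\|^2dt\lesssim h .
\]
Using also the bound on $\nabla m$, we find
\begin{equation}\label{um}
\|u_0-\rho_0\|_{-1}^2+\int_0^T\|u-m\|^2dt\lesssim\tau+L^2\lesssim N^{-1/6}.
\end{equation}
Now $\partial_tu=\Delta\cA p=\Delta(\bar\Psi(u)+e)$, where
\[
e=\big[\cA p-\Theta_N(\tau,m)\big]+\big[\Theta_N(\tau,m)-\bar\Psi(m)\big]+\big[\bar\Psi(m)-\bar\Psi(u)\big].
\]
Propositions \ref{prop:repl} and \ref{prop:psi} and estimate \eqref{um} show that $\int_0^T\|e\|^2dt\lesssim N^{-1/6}$. By \eqref{det}, \eqref{um} and Lemma \ref{lem:mean}, the function $y(t)=\E\|\rho_t-\bar\rho_t\|_{-1}^2$ satisfies
\[
\int_0^Ty\,dt\lesssim N^{-1/6}.
\]

It remains to bound $y$ at each time. We apply \eqref{basic} with $(\tilde\Psi,\tilde f,\tilde\rho)=(\bar\Psi,0,\bar\rho)$:
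\[
y'\le\E\big[-2\|\rho-\bar\rho\|^2+2\Lambda^2\|\rho-\bar\rho\|+\Lambda^2\big]\le2\Lambda^4 .
\]
As $y(0)=0$ and $y\geq0$, it follows that $y(t)^2\le4\Lambda^4\int_0^ty\,ds$. This proves the estimate for $N\ge4^{12}$. For smaller $N$ it follows from $y\le2\Lambda^4T$.
\end{proof}

\subsection{The square root}\label{sec:DK}

We take $\lambda=1$ and return to the notation of Section \ref{sec:sqrt}. Let $\bE$ and $\mathbf P$ denote expectation and probability on $\Omega\times(0,1)\times\T^d$. For $\delta\le c\le1/\delta$, let $z$ be the solution with coefficients $(\Psi_\delta,f_\delta)$ started from $c$, and put $X=\hat z/c$. Then $z\ge\delta$, $\bE z=c$ and
\[
\Theta_N(1,c)=c+\tfrac18\log c-\cR_N^\delta(c),\qquad\cR_N^\delta(c):=-\tfrac18\,\bE\log X .
\]
We have $(z-c)\log X\ge c\,(X-1)\log X\ge0$ and $\bE f_\delta(z)^2\le c$. Hence \eqref{energy} gives
\begin{equation}\label{moments}
\bE(z-c)^2\le\frac c2,\qquad\bE\big[(X-1)\log X\big]\le4 .
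\end{equation}

To let $\delta\to0$ we need the uniform integrability of $\log z$, which \eqref{moments} does not provide. We obtain it by comparison with a solution that stays away from zero.

\begin{lemma}\label{lem:UI}
There is an absolute constant $C$ such that, for $\delta\le\eta\le c/4$ and $c\le1/\delta$,
\[
\bE\log_+\frac{\eta}{e^8z}\le\frac{C}{c+\log(c/2\eta)} .
\]
\end{lemma}

\begin{proof}
Let $\zeta$ be continuous, equal to $0$ on $(-\infty,\eta]$, affine on $[\eta,2\eta]$, and equal to $1$ on $[2\eta,\infty)$. Put $\tilde f=\zeta f_\delta$. Define $\tilde g$ by $\tilde g'=\frac12(\tilde f')^2$ and $\tilde g=g_\delta$ on $[2\eta,\infty)$. On $[\eta,2\eta]$ we have $|\tilde f'|\le2/\sqrt\eta$, and so
\begin{equation}\label{gtilde}
\tilde g(r)\le\tfrac18\log2\eta,\qquad|\tilde g(r)-\tfrac18\log r|\le2\qquad\text{for }\eta\le r\le2\eta .
\end{equation}
Let $\tilde z$ be the solution with coefficients $(r+\tilde g(r),\tilde f)$, with the same noise and the same datum as $z$. Then $\tilde z\ge\eta$ by Lemma \ref{lem:barrier}. On $\{\tilde z<2\eta\}$ we have $c-\tilde z\ge c/2$ and $\tilde g(c)-\tilde g(\tilde z)\ge\frac18\log(c/2\eta)$. Thus \eqref{energy} gives
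\begin{equation}\label{rare}
\mathbf P(\tilde z<2\eta)\le\frac8{4c+\log(c/2\eta)} .
\end{equation}

By \eqref{basic} we have $\bE\,\Gamma(z,\tilde z)\le0$, where
\[
\Gamma(s,r)=2(g_\delta(s)-\tilde g(r))(s-r)-(f_\delta(s)-\tilde f(r))^2 .
\]
In view of \eqref{rare}, it suffices to prove that, for $s\ge\delta$ and $r\ge\eta$,
\[
\Gamma(s,r)\ge\frac\eta8\log_+\frac\eta{e^8s}-C\eta\,1_{r<2\eta}.
\]
There are three cases.

If $r\ge2\eta$, then $\Gamma\ge0$ by \eqref{CS}. If moreover $s\le e^{-8}\eta$, then $r-s\ge\hat r/2$ and $\hat r\ge2\eta$, so
\[
\Gamma\ge\frac{\hat r}8\log\frac{\hat r}s-\hat r\ge\frac\eta8\log\frac\eta{e^8s}.
\]

If $r<2\eta$ and $s\le4\eta$, then \eqref{gtilde} gives $\Gamma\ge\frac14(r-s)\log(r/s)-C\eta$. The first term is nonnegative, and it is at least $\frac\eta8\log(\eta/s)$ when $s\le\eta/2$.

If $r<2\eta$ and $s>4\eta$, then $s-r\ge\hat s/2$ and $\hat s\ge4\eta$. By \eqref{gtilde}, $\Gamma\ge\frac18\hat s\log(\hat s/2\eta)-\hat s\ge-C\eta$.
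\end{proof}

\begin{proposition}\label{prop:R}
The limit $\cR=\lim_{\delta\to0}\lim_{N\to\infty}\cR_N^\delta$ exists locally uniformly on $(0,\infty)$. It is continuous, and $0<\cR(c)\le\min\{1/2,C/c\}$.
\end{proposition}

\begin{proof}
\emph{Convergence.} By Theorem \ref{thm:reg}, the inner limit $\cR^\delta$ exists and is continuous on $[\delta,1/\delta]$. Let $c$ vary in a compact subset of $(0,\infty)$, and let $\delta'<\delta$ be small. Put $\eta=\delta^{1/8}$ and $\eta_0=e^{-8}\eta$, and write
\[
\log\hat z=\log\max\{\hat z,\eta_0\}-\log_+(\eta_0/z),
\]
for the solutions at both levels $\delta$ and $\delta'$. The first term is a Lipschitz function of $\hat z$, with constant $1/\eta_0$, and $0\le z-\hat z\le\delta z^2$. By Lemma \ref{lem:stab} and \eqref{moments}, the expectations of the first terms at the two levels differ by at most $C\delta^{1/4}/\eta_0$. The second terms are controlled by Lemma \ref{lem:UI}. Hence
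\[
|\cR_N^\delta(c)-\cR_N^{\delta'}(c)|\le C/\log(1/\delta),
\]
uniformly in $N$. So $\cR^\delta$ converges locally uniformly, and $\cR$ is continuous.

\emph{Upper bounds.} Let $H(X)=X-1-\log X\ge0$. Then
\begin{equation}\label{RH}
8\cR_N^\delta(c)=\bE H(X)+\bE(1-X),\qquad0\le\bE(1-X)\le\frac\delta c\,\bE z^2\le\delta(c+1).
\end{equation}
Since $H(X)\le(X-1)\log X$, estimate \eqref{moments} gives $\cR\le1/2$. We also have
\[
H(X)\le C(X-1)^2+\log_+\frac1{4e^8X}.
\]
By \eqref{moments} and Lemma \ref{lem:UI} with $\eta=c/4$, it follows that $\cR(c)\le C/c$.

\emph{Positivity.} By \eqref{RH}, $\cR\ge0$. Suppose that $\cR(c)=0$. Then $\bE H(X)\to0$ along some sequence with $\delta\to0$ and $N\to\infty$. Since $|X-1|+|\log X|\le C(H+\sqrt H)$, along this sequence
\[
\mathcal S:=\bE|z-c|+\bE|\Psi_\delta(z)-\Psi_\delta(c)|+\big(\bE|f_\delta(z)-\sqrt c\,|^2\big)^{1/2}\longrightarrow0 .
\]
Test the equation with $\varphi=N^d\kappa(N\cdot)$ between the times $s$ and $s'=s+N^{-2}$:
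\begin{align*}
\sqrt c\,\langle\nabla\varphi,W^N_{s'}-W^N_s\rangle
={}&\langle z_{s'}-c,\varphi\rangle-\langle z_s-c,\varphi\rangle-\int_s^{s'}\langle\Psi_\delta(z)-\Psi_\delta(c),\Delta\varphi\rangle\,dt\\
&-\int_s^{s'}\big\langle(f_\delta(z)-\sqrt c\,)\nabla\varphi,dW^N\big\rangle .
\end{align*}
The left side is a centred Gaussian variable with variance $c\,\|\kappa*\nabla\kappa\|^2>0$, independent of $N$. On the right we use the translation invariance of the law of $z$, the bounds $\|\nabla^i\varphi\|_{L^1}\le CN^i$ for $i=0,1,2$, and $\|\kappa_N*U\|\le\|U\|_{L^1}$ for the stochastic integral. They show that the expected absolute value of the right side, integrated over $s\in(0,1/2)$, is at most $C\mathcal S$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DK}]
Let $\lambda=1$ and $\delta\le\delta_0=\min\{c_1,1/c_2,1/2\}$. Let $\bar\Psi^\delta$ and $\bar\rho^\delta$ be given by Theorem \ref{thm:reg} for $(\Psi_\delta,f_\delta)$. By Proposition \ref{prop:R}, $\bar\Psi^\delta\to\bar\Psi_1$ locally uniformly on $(0,\infty)$. In particular $\bar\Psi_1(c)-c$ is nondecreasing.

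Lemma \ref{lem:barrier} with $f=0$ gives $c_1\le\bar\rho^\delta\le c_2$. By \eqref{det}, the family $\bar\rho^\delta$ is Cauchy in $C([0,T];H^{-1})\cap L^2((0,T)\times\T^d)$. Its limit $\bar\rho$ takes values in $[c_1,c_2]$ and is a weak solution of \eqref{limitDK}. It is the only one, again by \eqref{det}.

In Lemma \ref{lem:stab} we let $\delta'\to0$, once at fixed $N$ and once after letting $N\to\infty$. This gives
\[
\sup_{t\le T}\Big(\E\|\rho^{N,\delta}_t-\rho^N_t\|_{-1}^2+\|\bar\rho^\delta_t-\bar\rho_t\|_{-1}^2\Big)\le C\sqrt\delta .
\]
Together with Theorem \ref{thm:reg} for $\Lambda=1/\delta$,
\[
\sup_{t\le T}\E\|\rho^N_t-\bar\rho_t\|_{-1}^2\le C\big(\sqrt\delta+\delta^{-q}N^{-1/12}\big).
\]
The choice $\delta=\delta_0N^{-1/(24q)}$ gives the claim with $\alpha=1/(48q)$. For general $\lambda$ we apply this to $\rho/\lambda$. The resulting nonlinearity $\lambda\bar\Psi_1(c/\lambda)$ differs from $\bar\Psi_\lambda(c)$ by a constant.
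\end{proof}

We end by checking that the two natural guesses for the limit are wrong.

\begin{corollary}
Let $\lambda>0$. Let $\Psi_0(c)=Dc$ for some $D>0$, or $\Psi_0(c)=c+\frac\lambda8\log c$. There is a datum $\rho_0$, bounded and bounded away from zero, for which the limit of the solutions of \eqref{DK} does not solve $\partial_t\rho=\Delta\Psi_0(\rho)$.
\end{corollary}

\begin{proof}
The function $G=\bar\Psi_\lambda-\Psi_0$ is not constant. In the first case it tends to $-\infty$ at $0$. In the second it is negative and tends to $0$ at infinity. Choose $0<c_1<c_2$ with $G(c_1)\ne G(c_2)$. Let $\rho_0$ take only these two values, each on a set of positive measure. Since $c_1\le\bar\rho_t\le c_2$ and $\bar\rho_t\to\rho_0$ weakly as $t\to0$, the convergence also holds in $L^1$.

If $\bar\rho$ solved both equations, $G(\bar\rho_t)$ would be harmonic, hence constant in $x$, for almost every $t$. By continuity of $G$, the function $G(\rho_0)$ would then be constant, which it is not.
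\end{proof}

\end{document}
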